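\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{The Harnack inequality on capillary minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Poincar\'e and Harnack inequalities of Bombieri and Giusti hold up to the boundary on every minimizing capillary hypersurface in a half-space. Singularities are allowed, the dimension is arbitrary, and the constants are independent of the contact angle. This answers a question of Chodosh, Edelen and Li. As applications, we obtain a strict maximum principle at singular contact points and a smooth Hardt--Simon foliation for every minimizing capillary cone.
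\end{abstract}
\maketitle

\section{Introduction}

We prove a Harnack inequality for elliptic equations with Neumann boundary condition on a minimizing capillary hypersurface. On area-minimizing boundaries, the interior inequality is a theorem of Bombieri and Giusti \cite{BG}. Chodosh, Edelen and Li used it in their work on capillary minimizers, and asked for a version valid up to the boundary \cite[Remark 4.6]{CEL}. For a right contact angle, such a version follows by reflection. For the one-phase Bernoulli problem, which is the limit of small angles, it was proved by Edelen, Spolaor and Velichkov \cite{ESV}; see also \cite{FY} for the linearized equation. To our knowledge, the question was open for all other angles.\smallskip

Our proof consists in joining the points of the hypersurface by chains of balls in which the interior theory applies. We construct these chains in Section~\ref{s:chains}. Away from the wall we use a maximum principle for the hyperbolic distance, and close to the wall we use the growth of the height function. In Section~\ref{s:poincare} we deduce a Poincar\'e inequality, and in Section~\ref{s:harnack} we obtain the Harnack inequality, together with a weak Harnack inequality for Jacobi fields.\smallskip

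Section~\ref{s:applications} contains two applications. We show that two nested minimizers which touch at a point, even a singular point on the wall, coincide near it (Theorem~\ref{t:max}). We also show that each side of a minimizing cone is foliated by the dilations of a smooth minimizer (Theorem~\ref{t:foliation}). Without a wall, these results are due to Simon \cite{Si}, and to Hardt--Simon \cite{HS} and Wang \cite{Wa}; the one-phase versions are in \cite{ESV}. For examples of singular minimizing capillary cones, see \cite{FTW}.\smallskip

We work in $\R^{n+1}$ with $n\ge2$. We write $x=(x',x_{n+1})$, $h(x)=x_{n+1}$, $e=e_{n+1}$ and $H=\{h>0\}$, and we call $\partial H$ the wall. Balls in the wall are denoted by $B_r'$.

\begin{definition}[Capillary minimizers]
Let $\theta\in(0,\pi)$ and let $D\subset\R^{n+1}$ be open. For a set $E\subset H$ of locally finite perimeter in $D$, put
$$\F_\theta(E;U):=P(E;U\cap H)-\cos\theta\,P(E;U\cap\partial H).$$
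We call $E$ a \emph{$\theta$-minimizer} in $D$ if $\F_\theta(E;U)\le\F_\theta(G;U)$ whenever $G\subset H$, $U$ is open and $E\triangle G\Subset U\Subset D$. It is \emph{global} if $D=\R^{n+1}$. We denote by $\mu$ the restriction of $\mathcal H^n$ to $\partial^*E\cap H$, and we set
$$M=M_E:=D\cap\operatorname{spt}\mu,\qquad M^+:=M\cap H,\qquad \Gamma:=M\cap\partial H.$$
\end{definition}

On $M$, the symbol $\nabla$ is the tangential gradient, and $W^{1,2}_{\rm loc}$ is defined by local approximation with Lipschitz functions.

\begin{definition}[Neumann supersolutions]
Let $a:M\to[1,\Lambda]$ be measurable. A function $u\in W^{1,2}_{\rm loc}(M)$ is a \emph{Neumann supersolution} if
\begin{equation}\label{e:super}
\int a\,\nabla u\cdot\nabla\zeta\,d\mu\ge0
\end{equation}
for every Lipschitz $\zeta\ge0$ with compact support in $D$. We stress that $\zeta$ need not vanish on $\Gamma$. If equality always holds, $u$ is a \emph{Neumann solution}.
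\end{definition}

Our main result is the following.

\begin{theorem}[Harnack inequality]\label{t:main}
There are constants $K=K(n)$, $C=C(n,\Lambda)$ and $s=s(n,\Lambda)>0$ with the following property. Let $\theta\in(0,\pi)$, let $E$ be a $\theta$-minimizer in $B_{Kr}(x_0)$, and let $x_0\in M$. Then every Neumann supersolution $u\ge0$ satisfies
\begin{equation}\label{e:weak}
\Big(r^{-n}\int_{B_r(x_0)}u^s\,d\mu\Big)^{1/s}\le C\inf_{M\cap B_r(x_0)}u,
\end{equation}
and every Neumann solution $u\ge0$ satisfies
$$\sup_{M\cap B_r(x_0)}u\le C\inf_{M\cap B_r(x_0)}u.$$
In particular, nonnegative Neumann solutions on a global minimizer are constant.
\end{theorem}

The geometric content of Theorem~\ref{t:main} lies in the next statement.

\begin{theorem}[Neumann--Poincar\'e inequality]\label{t:main2}
There is $K_0=K_0(n)$ with the following property. Let $\theta\in(0,\pi)$, let $E$ be a $\theta$-minimizer in $B_{K_0r}(x_0)$, and let $x_0\in M$. Then
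\begin{equation}\label{e:ahlfors}
K_0^{-1}r^n\le\mu(B_r(x_0))\le K_0r^n.
\end{equation}
Moreover, if $1\le p\le q<\infty$ and $\frac1p-\frac1q<\frac1n$, then every locally Lipschitz $f:M^+\to\R$ satisfies
\begin{equation}\label{e:poincare}
\inf_{t\in\R}\Big(r^{-n}\int_{B_r(x_0)}|f-t|^q\,d\mu\Big)^{1/q}\le C(n,p,q)\,r\Big(r^{-n}\int_{B_{K_0r}(x_0)}|\nabla f|^p\,d\mu\Big)^{1/p}.
\end{equation}
\end{theorem}

\begin{remark}[Symmetries]\label{r:sym}
Dilations and horizontal translations preserve $\theta$-minimizers. Also, $H\setminus E$ is a $(\pi-\theta)$-minimizer with the same $M$. Thus it is enough to prove both theorems for $\theta\le\pi/2$.
\end{remark}

\begin{remark}[On the dependence on the angle]
The usual density estimates for $E$ degenerate as $\theta\to0$, as the wedge of opening $\theta$ shows. For this reason small angles need a separate argument. Our constants come from compactness and are not explicit.
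\end{remark}

\section{Harnack chains on capillary minimizers}\label{s:chains}

In this section we show that $M^+$ is connected in a quantitative and scale invariant way. We set $d(x):=\dist(x,\Gamma)$, so that $d\ge h$.

\subsection{Known results and first estimates}
We always choose the open representative of a minimizer whose boundary is the support of its perimeter measure. For perimeter minimizers we use the following facts.
\begin{enumerate}[\rm(P1)]
\item (See \cite{Ma}.) They satisfy volume and perimeter density estimates with dimensional constants. They are compact in $L^1_{\rm loc}$, with local Hausdorff convergence of the boundaries. The boundary is an analytic minimal hypersurface outside a closed set of dimension at most $n-7$, and it is regular wherever it is touched by a ball. If it lies in a thin enough slab, then in a smaller cylinder it is a graph with small gradient.
\item (\cite{BG}.) There are dimensional constants $\beta\in(0,\frac12)$ and $C$ such that, if $S$ is the boundary of a perimeter minimizer in $B_r(x)$ and $x\in S$, then
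$$\inf_{t\in\R}\int_{S\cap B_{\beta r}(x)}|f-t|\le Cr\int_{S\cap B_r(x)}|\nabla f|$$
for every locally Lipschitz $f$. Moreover, if $h\ge0$ on $S$, then $h\le Ch(x)$ on $S\cap B_{\beta r}(x)$.
\item (\cite{Si}.) Two nested perimeter minimizers coincide near every common boundary point.
\end{enumerate}
For $\theta$-minimizers we use the theory of De Philippis and Maggi \cite{DM1,DM2}.
\begin{enumerate}[\rm(C1)]
\item If $x\in M$ and $B_r(x)\subset D$, then $E$ and $H\setminus E$ both have volume at least $cr^{n+1}$ in $B_r(x)$. The constant $c>0$ is uniform for $\theta$ in compact subsets of $(0,\pi)$.
\item If $E_j$ are $\theta_j$-minimizers and $\theta_j\to\theta\in(0,\pi)$, then a subsequence converges in $L^1_{\rm loc}$ to a $\theta$-minimizer $E$, and $M_{E_j}\to M_E$ locally in the Hausdorff sense.
\item There is a relatively closed set $\Sigma\subset M$ with $\mathcal H^{n-2}(\Sigma)=0$ such that $M\setminus\Sigma$ is a smooth minimal hypersurface with boundary $\Gamma\setminus\Sigma$. On this boundary the outer normal $\nu$ of $E$ satisfies Young's law $\nu\cdot e=\cos\theta$. The convergence in (C2) is smooth near every regular point of the limit.
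\end{enumerate}

\begin{lemma}\label{l:basic}
Let $E$ be a $\theta$-minimizer in $D$, let $x\in M$ and let $B=B_r(x)\Subset D$.
\begin{enumerate}[\rm(i)]
\item We have $\mu(B)\le C(n)r^n$.
\item If $B\cap\Gamma=\emptyset$, then $E$ or $H\setminus E$ minimizes the perimeter in $B$.
\item We have $\sup_{M\cap B}h\ge cr$. If $B\cap\Gamma=\emptyset$, then $h(x)\ge cr$. Here $c>0$ is uniform for $\theta$ in compact subsets of $(0,\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compare $E$ with $E\setminus B$.

In (ii), the function $1_E$ is constant in $H$ near the connected set $B\cap\partial H$. By Remark~\ref{r:sym} we may assume that it vanishes there. Let $G\triangle E\Subset B$. Since cutting with a half-space does not increase the perimeter,
$$P(G;B)\ge P(G\cap H;B)\ge\F_\theta(G\cap H;B)\ge\F_\theta(E;B)=P(E;B).$$

Finally, by (C1), the convex set $B\cap\{h>cr\}$ meets both $E$ and $H\setminus E$ in positive measure when $c$ is small. Hence it meets $M$. The second part of (iii) follows from the first one, applied in $B_{\beta r}(x)$, together with (ii) and (P2).
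\end{proof}

\subsection{Harnack chains away from the wall}
Here no boundary condition plays a role, and the result we need is qualitative.

\begin{proposition}[Connectedness in a half-space]\label{p:connected}
If $E$ minimizes the perimeter in the open set $H$, then $\partial E\cap H$ is connected.
\end{proposition}

Related properties of smooth minimal hypersurfaces in spheres and balls were proved by Ros \cite{Ro} and by Naff and Zhu \cite{NZ}. We use a two-point maximum principle, in the spirit of \cite{An,Br}, for the function
$$Q(x,y):=\frac{|x-y|^2}{2h(x)h(y)}\,,\qquad x,y\in H.$$
Recall that $1+Q$ is the hyperbolic cosine of the hyperbolic distance.

\begin{lemma}[Rigidity at a closest pair]\label{l:rigidity}
Let $S_1,S_2$ be relatively closed subsets of $H$, each of which coincides, near each of its points, with the boundary of a perimeter minimizer. Suppose that $k:=\inf_{S_1\times S_2}Q$ is positive and attained. Then there are distinct hyperplanes $P_1,P_2$ with
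$$\emptyset\ne P_i\cap H\subset S_i\qquad\text{and}\qquad P_1\cap\partial H=P_2\cap\partial H.$$
Moreover, the open wedge or horizontal slab $V\subset H$ between them does not meet $S_1\cup S_2$.
\end{lemma}
\begin{proof}
The function $\Phi(x,y):=\frac12|x-y|^2-k\,h(x)h(y)$ is nonnegative on $S_1\times S_2$ and vanishes at some $(x_0,y_0)$. The ball $\{\Phi(\cdot,y_0)<0\}$ touches $S_1$ at $x_0$, so $x_0$ is regular. The same holds for $y_0$. The Euclidean gradients of $\Phi$ in $x$ and in $y$ are
$$\xi_1=x-y-k\,h(y)e\qquad\text{and}\qquad\xi_2=y-x-k\,h(x)e.$$
Let $T:=(1+k)I-k\,e\otimes e$, which is the cofactor matrix of $I+k\,e\otimes e$. Expanding, we find
\begin{equation}\label{e:algebra}
\begin{gathered}
|\xi_1|^2=2\Phi+k(2+k)h(y)^2,\qquad|\xi_2|^2=2\Phi+k(2+k)h(x)^2,\\
-\xi_1\cdot T\xi_2=2(1+k)\Phi+k(2+k)h(x)h(y).
\end{gathered}
\end{equation}
Near $(x_0,y_0)$, write the Hessian of $\Phi$ on $S_1\times S_2$ in orthonormal frames as
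$$\begin{pmatrix}X&Z\\ Z^t&Y\end{pmatrix}.$$
Then $X=I+\xi_1\cdot\vec A_1$ and $Y=I+\xi_2\cdot\vec A_2$, where $\vec A_i$ is the second fundamental form of $S_i$. By minimality, $\operatorname{tr}X=\operatorname{tr}Y=n$. The block $Z$ is the restriction of the bilinear form $-(I+k\,e\otimes e)$ to the two tangent spaces. Therefore, if $\nu_i$ is a unit normal of $S_i$,
\begin{equation}\label{e:det}
|\det Z|=|\nu_1\cdot T\nu_2|.
\end{equation}

At a zero of $\Phi$, the vectors $\xi_i$ are normal and nonzero, so \eqref{e:algebra} and \eqref{e:det} give $|\det Z|=1$. The Hessian is nonnegative there, and hence $\det X\det Y\ge(\det Z)^2=1$. The arithmetic-geometric mean inequality now forces $X=Y=I$. Thus
\begin{equation}\label{e:flat}
\vec A_1(x)=0\quad\text{and}\quad\vec A_2(y)=0\qquad\text{whenever }\Phi(x,y)=0.
\end{equation}

Since $Y=I$ at $(x_0,y_0)$, for $x$ close to $x_0$ the function $\Phi(x,\cdot)$ has a unique critical point $y(x)\in S_2$ close to $y_0$. The map $x\mapsto y(x)$ has differential $-Y^{-1}Z^t$, so it is a local diffeomorphism. Put $w(x):=\Phi(x,y(x))\ge0$. Using $\det Y\le1$, we obtain
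$$\Delta_{S_1}w=n-\operatorname{tr}(ZY^{-1}Z^t)\le n-n|\det Z|^{2/n}.$$
At $(x,y(x))$ the vector $\xi_2$ is normal to $S_2$, while the tangential part of $\xi_1$ is $\nabla w$. By \eqref{e:algebra} and \eqref{e:det}, it follows that $|\det Z|=1+O(w+|\nabla w|)$. Hence
$$\Delta_{S_1}w\le C(w+|\nabla w|),$$
and the strong maximum principle gives $w\equiv0$ near $x_0$. By \eqref{e:flat}, $S_1$ and $S_2$ agree near $x_0$ and $y_0$ with their tangent hyperplanes $P_1$ and $P_2$. The singular set of $S_i$ does not disconnect $P_i\cap H$, so analytic continuation yields $P_i\cap H\subset S_i$.

For every $z\in\partial H$, the identity $\Phi(x_0,y_0)=0$ gives
$$(x_0-z)\cdot\xi_1=\tfrac12\big(|x_0-z|^2-|y_0-z|^2\big)=-(y_0-z)\cdot\xi_2.$$
So both hyperplanes meet the wall in the set of its points equidistant from $x_0$ and $y_0$. This set is an $(n-1)$-plane, or it is empty and $x_0-y_0$ is vertical. In both cases, $V$ is swept out by the images of the hyperbolic segment from $x_0$ to $y_0$ under the dilations and translations preserving $P_1$, $P_2$ and $H$. Every point of $V$ is therefore hyperbolically closer to each $P_i\cap H$ than $x_0$ is to $y_0$. By the definition of $k$, it lies neither in $S_1$ nor in $S_2$.
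\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:connected}]
Suppose that $\partial E\cap H$ is the disjoint union of two nonempty relatively closed sets $S_1$ and $S_2$. By (P2) with $f=1_{S_1}$, we have $|x-y|\ge\beta h(x)$ on $S_1\times S_2$. Thus $k:=\inf_{S_1\times S_2}Q>0$.

Take a minimizing sequence $(x_j,y_j)$, and move $x_j$ to $e$ by a horizontal translation and a dilation. The points $y_j$ then stay in a compact subset of $H$. Passing to the limit in $E$, $S_1$ and $S_2$ by (P1), we may assume that $k$ is attained.

Let $V$ be as in Lemma~\ref{l:rigidity}. After taking complements if necessary, $V\subset E$. In the two-dimensional cross section of $V$, choose a compact trapezoid $\mathcal T$ above the wall, with its legs on $P_1$ and $P_2$, such that the legs have larger total length than the bases. Removing $\mathcal T\times[-\ell,\ell]^{n-1}$ from $E$ changes the perimeter by at most $-c\ell^{n-1}+C\ell^{n-2}$. For large $\ell$, this contradicts minimality.
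\end{proof}

\subsection{Harnack chains close to the wall}
When $\theta$ is small, $M$ stays very close to the wall, and $h/\theta$ takes over the role of the distance $d$. The relation between this regime and the one-phase problem was established in \cite{CEL}. We prove the statements in the form we need, with comparison arguments adapted from \cite{AC}.

\begin{lemma}[The height function for small angles]\label{l:small}
There are dimensional constants $\theta_0$, $L$ and $R_0$, with $L\theta_0\le\frac12$, such that the following holds. Let $\theta\le\theta_0$ and let $E$ be a $\theta$-minimizer in $B_{R_0}$ with $0\in\Gamma$. Then there is $v:B_1'\to[0,\infty)$ such that, in $B_1'\times[0,1)$,
$$E=\{0<h<\theta v(x')\},\qquad\Gamma=\partial\{v>0\},$$
and:
\begin{enumerate}[\rm(a)]
\item $v$ is $L$-Lipschitz, and $\theta v$ solves the minimal surface equation in $\{v>0\}$;
\item $v\ge L^{-1}\dist(\cdot,\Gamma)$ in $\{v>0\}$;
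\item $\sup_{B'_\rho(y)}v\ge\rho/L$ whenever $y\in\overline{\{v>0\}}$ and $B'_\rho(y)\subset B_1'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Flatness.} Let $E_j$ be $\theta_j$-minimizers in $B_j$, with $\theta_j\to0$ and $0\in\Gamma_j$. Put $\widetilde E_j:=E_j\cup\{h\le0\}$. Then
$$P(\widetilde E_j;B_r)=\F_{\theta_j}(E_j;B_r)+|B_r'|-(1-\cos\theta_j)P(E_j;B_r\cap\partial H).$$
Adding $\{h\le0\}$ to a competitor does not increase its perimeter. So $\widetilde E_j$ minimizes the perimeter in $B_r$ up to the error $(1-\cos\theta_j)|B_r'|$, and a subsequence converges to a perimeter minimizer $\widetilde E$ in $\R^{n+1}$ containing $\{h<0\}$.

Let $\gamma(r):=|B_r\cap H\setminus E_j|>0$. Comparison with $E_j\cup(B_r\cap H)$ gives $\mu_j(B_r)\le\gamma'(r)$ for almost every $r$. The isoperimetric inequality in $H$ then yields $c\gamma^{n/(n+1)}\le2\gamma'$, so $\gamma(r)\ge c(n)r^{n+1}$. Hence $0\in\partial\widetilde E$, and (P2) shows that $\widetilde E=\{h<0\}$. By (P1), the sets $\overline{E_j}$ eventually avoid every compact subset of $H$.

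Fix a small dimensional $\eps>0$. We apply what we have just proved at the scale $d(x)$, around a point of $\Gamma$ closest to $x$. For $\theta_0$ small and $R_0$ large, this gives
\begin{equation}\label{e:slab}
h(x)\le\eps\,d(x)\qquad\text{for every }x\in\overline E\cap B_{100}.
\end{equation}

\emph{The graph.} Let $x\in M^+\cap B_{20}$. By \eqref{e:slab}, the volume of $E$ in $B_{d(x)}(x)$ is too small for $E$ to minimize the perimeter there. By Lemma~\ref{l:basic}(ii), $H\setminus E$ does. It follows from (P1) and \eqref{e:slab} that, over $B'_{d(x)/2}(x')$, the set $E$ is the subgraph of a positive solution of the minimal surface equation with gradient at most $1$.

Consequently $E=\{0<h<u(x')\}$ in $B'_{10}\times(0,10)$, where $u\ge0$ is $1$-Lipschitz and $\Gamma=\partial\{u>0\}$. Among nonnegative functions whose subgraphs are competitors for $E$, the function $u$ minimizes
\begin{equation}\label{e:graph}
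\int\Big(\sqrt{1+|\nabla u|^2}-1+(1-\cos\theta)1_{\{u>0\}}\Big).
\end{equation}

\emph{Proof of (a) and (b).} Let $y\in B_2'$, $m:=u(y)>0$ and $r:=\dist(y,\Gamma)$, so that $m\le2\eps r$. The Harnack inequality and the interior gradient estimate give
$$m/C\le u\le Cm\quad\text{and}\quad|\nabla u|\le Cm/r\qquad\text{in }B'_{r/2}(y).$$
Multiply $u$ by a cutoff equal to $0$ in $B'_{r/4}(y)$ and to $1$ outside $B'_{r/2}(y)$. Minimality gives $\theta^2r^n\le Cm^2r^{n-2}$, that is, $m\ge c\theta r$.

For the opposite bound, on the annulus $\mathcal A:=B'_{2r}(y)\setminus B'_{r/2}(y)$ consider
$$w(z):=\sigma m\big(r^n|z-y|^{-n}-2^{-n}\big).$$
We choose $\sigma=\sigma(n)>0$ so that $w<u$ on the inner sphere. Since $\Delta|z|^{-n}=2n|z|^{-n-2}$ and $|\nabla w|\le C\eps$, the function $w$ is a subsolution of the minimal surface equation. Let $\varphi:=(w-u)_+$ in $\mathcal A$, extended by zero. Comparing $u$ with $u+\varphi$, and using the uniform convexity of the area integrand on the unit ball, we get
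$$(1-\cos\theta)\,|\mathcal A\cap\{u=0\}|\ge\int_{\mathcal A}\Big(-\frac{\nabla w\cdot\nabla\varphi}{\sqrt{1+|\nabla w|^2}}+c|\nabla\varphi|^2\Big)\ge c\int_{\mathcal A}|\nabla\varphi|^2.$$
The last integral is positive, because $\mathcal A$ meets $\Gamma$. So $\mathcal A\cap\{u=0\}$ has positive measure. Almost everywhere on this set $|\nabla\varphi|\ge cm/r$, and therefore $m\le C\theta r$. This proves (a) and (b) in $B_2'$ for $v:=u/\theta$.

\emph{Proof of (c).} We construct a chain along which $v$ grows geometrically, as in \cite[Lemma 2.1]{MTV}. Given $y_i\in B_1'\cap\{v>0\}$, let $r_i:=\dist(y_i,\Gamma)$ and let $y_{i+1}$ maximize $v$ on the closure of $B'_{r_i}(y_i)$. By (a) and (b), the ball $B'_{(1-c)r_i}(y_i)$ contains a point where $v\le v(y_i)/2$. The Harnack inequality for $v(y_{i+1})-v$ then gives
$$v(y_{i+1})\ge(1+c)\,v(y_i).$$
Start from a point $y_0\in B'_{\rho/2}(y)\cap\{v>0\}$. Since $v$ is bounded, there is a first point $y_{l+1}$ outside $B'_\rho(y)$, and
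$$\rho/2\le\sum_{i\le l}r_i\le L\sum_{i\le l}v(y_i)\le Cv(y_l).$$
We conclude by increasing $L$ and then decreasing $\theta_0$.
\end{proof}

\begin{lemma}[The limit of small angles]\label{l:limit}
Let $E_j$ be $\theta_j$-minimizers in $B_{R_j}$, with $0\in\Gamma_j$, $\theta_j\to0$ and $R_j\to\infty$. Let $v_j$ be the functions on $B'_{R_j/R_0}$ given by Lemma~\ref{l:small} and scaling. Then a subsequence converges locally uniformly to a function $v$ on $\R^n$ such that $\{v>0\}$ is connected.
\end{lemma}
\begin{proof}
A limit exists by (a). In $\{v>0\}$ the gradients converge, by elliptic estimates. By (c), $v_j$ eventually vanishes on each compact subset of the interior of $\{v=0\}$. By (a) and (c), the set $\partial\{v>0\}$ is porous, so it has measure zero. Thus $v_j\to v$ in $W^{1,2}_{\rm loc}$ and $1_{\{v_j>0\}}\to1_{\{v>0\}}$ in $L^1_{\rm loc}$.

On a fixed ball, let $J(w):=\int|\nabla w|^2+1_{\{w>0\}}$, and let $J_j(w)$ be $2\theta_j^{-2}$ times the energy \eqref{e:graph} of $\theta_jw$. Then $J_j\le J$ and $J_j(v_j)\to J(v)$. Let $w\ge0$ be a competitor which agrees with $v$ outside a compact subset of the ball. By truncation we may assume that $w$ is bounded. Take a cutoff $\zeta$ equal to $1$ on that compact set, and put $w_j:=\zeta w+(1-\zeta)v_j$. Then
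$$J(v)=\lim J_j(v_j)\le\limsup J(w_j)\le J(w).$$
Hence $v$ is a global minimizer of the one-phase functional. Such minimizers have a connected positivity set \cite[Theorem 2.3]{ESV}.
\end{proof}

\subsection{Harnack chains for all angles}
A \emph{Harnack chain} is a finite sequence $x_0,\dots,x_m\in M^+$ such that $|x_{i+1}-x_i|\le\frac\beta4d(x_i)$ for every $i<m$.

\begin{proposition}[Uniform Harnack chains]\label{p:chains}
There is $\kappa=\kappa(n)\in(0,1)$, and for every $\delta>0$ there is $N=N(n,\delta)\ge R_0$, such that the following holds. Let $\theta\in(0,\pi)$ and let $E$ be a $\theta$-minimizer in $B_{3N}$ with $0\in\Gamma$. Then:
\begin{enumerate}[\rm(i)]
\item some point $x\in M\cap B_1$ has $d(x)\ge\kappa$;
\item any two points of $M\cap B_1\cap\{d\ge\delta\}$ are joined by a Harnack chain of at most $N$ steps, contained in $B_N\cap\{d\ge1/N\}$.
\end{enumerate}
\end{proposition}
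\begin{proof}
We assume $\theta\le\pi/2$. If $\theta\ge\theta_0$, then (i) follows from Lemma~\ref{l:basic}(iii). Otherwise it follows from (a) and (c) of Lemma~\ref{l:small}.

Suppose that (ii) fails for $N=j\to\infty$, with angles $\theta_j$, minimizers $E_j$ and points $x_j\to x$, $y_j\to y$. Up to a subsequence, there are two cases.\smallskip

\noindent{\bf Case 1.} The angles stay away from zero. By Lemma~\ref{l:basic}(iii), $x,y\in H$. The sets $E_j$ converge to a perimeter minimizer in $H$, whose boundary contains $x$ and $y$ and is connected by Proposition~\ref{p:connected}. So this boundary contains a finite sequence $z_i$ from $x$ to $y$ with $|z_{i+1}-z_i|<\frac\beta8h(z_i)$. We approximate the points $z_i$ by points of $M_{E_j}$. As $d\ge h$, this produces the required chain for large $j$.\smallskip

\noindent{\bf Case 2.} The angles tend to zero. Let $v$ be as in Lemma~\ref{l:limit}. By (b), $v$ is positive at $x'$ and at $y'$, so these points are joined by a path in $\{v>0\}$. For large $j$, the path stays at a fixed positive distance from $\Gamma_j$. We subdivide it finely, replace its endpoints by $x_j'$ and $y_j'$, and lift the points to the graph of $\theta_jv_j$. This again gives the required chain, a contradiction.
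\end{proof}

\section{Neumann--Poincar\'e inequality: proof of Theorem~\ref{t:main2}}\label{s:poincare}

We use the standard chaining method, for which we refer to \cite{HK}. In Step 1 we bound a function by a Riesz potential of its gradient, and in Step 2 we integrate this bound. From now on, $N:=N(n,\kappa/4)$.

\subsection{Step 1}

\begin{lemma}[A potential estimate]\label{l:riesz}
Let $E$ be a $\theta$-minimizer in $B_{100N}$ with $0\in\Gamma$. For every locally Lipschitz $f:M^+\to\R$ there is $t\in\R$ such that
$$|f(x)-t|\le C(n)\int_{B_{13N}}\frac{|\nabla f|(y)}{|x-y|^{n-1}}\,d\mu(y)\qquad\text{for every }x\in M^+\cap B_1.$$
\end{lemma}
\begin{proof}
Write $I(y,\rho):=\rho^{1-n}\int_{B_\rho(y)}|\nabla f|\,d\mu$, and let $f_y$ be the $\mu$-average of $f$ on $B_{\beta d(y)/4}(y)$. By Lemma~\ref{l:basic}(ii), we can use (P1) and (P2) in $B_{d(y)}(y)$. If $y$ and $\bar y$ are consecutive points of a Harnack chain, both averaging balls lie in $B_{\beta d(y)}(y)$ and have measure at least $c\,d(y)^n$. Hence
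\begin{equation}\label{e:link}
|f_y-f_{\bar y}|\le C\,I(y,d(y)).
\end{equation}
In the same way, comparing averages on concentric balls,
\begin{equation}\label{e:tel}
|f(x)-f_x|\le C\sum_{i\ge0}I\big(x,2^{-i}d(x)\big).
\end{equation}

Fix $p_0\in M\cap B_1$ with $d(p_0)\ge\kappa$, and put $t:=f_{p_0}$. Given $x\in M^+\cap B_1$, let $z$ be a point of $\Gamma$ closest to $x$. Let $r_i:=2^{2-i}$, and let $m$ be the last index with $r_m>d(x)$. Put $p_m:=x$. For $0<i<m$, Proposition~\ref{p:chains}(i) provides $p_i\in M\cap B_{r_i}(z)$ with $d(p_i)\ge\kappa r_i$.

For $0\le i<m$, the points $p_i$ and $p_{i+1}$ lie in $B_{r_i}(z)\cap\{d\ge\kappa r_i/4\}$. We join them by Proposition~\ref{p:chains}(ii), and we add up \eqref{e:link} along the chain. This gives
$$|f_{p_i}-f_{p_{i+1}}|\le C\,I(x,3Nr_i).$$
We now sum over $i$ and add \eqref{e:tel}. The claim follows because the sum of $\rho^{1-n}$ over a dyadic sequence of radii $\rho>|x-y|$ is at most $2|x-y|^{1-n}$.
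\end{proof}

\subsection{Step 2}

\begin{proof}[\bf Proof of Theorem~\ref{t:main2}]
The upper bound in \eqref{e:ahlfors} is Lemma~\ref{l:basic}(i). By Proposition~\ref{p:chains}(i), the ball $B_r(x_0)$ contains a ball of radius $\kappa r/4$ which is centered on $M$ and disjoint from $\Gamma$. The lower bound then follows from Lemma~\ref{l:basic}(ii) and (P1).

Define $b\ge1$ by $\frac1b=1-\frac1p+\frac1q$, so that $(n-1)b<n$. By Lemma~\ref{l:basic}(i), the kernel $|x-y|^{1-n}$ is locally bounded in $L^b(\mu)$ in each variable, uniformly in the other. By Young's inequality for integral operators, it maps $L^p(\mu)$ to $L^q(\mu)$.

If $d(x_0)\le r/\beta$, we obtain \eqref{e:poincare} by applying Lemma~\ref{l:riesz} at the scale $2r/\beta$, around a point of $\Gamma$ closest to $x_0$. The same argument, at a larger scale, works if $d(x_0)\le4r/\beta$. Otherwise, (P2) applies in $B_{2r/\beta}(x)$ for every $x\in M\cap B_r(x_0)$. Comparing averages as in \eqref{e:tel} then gives the potential estimate directly, with $t$ the average of $f$ on $B_r(x_0)$.
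\end{proof}

\section{Harnack inequality up to the boundary. Proof of Theorem~\ref{t:main}}\label{s:harnack}

With Theorem~\ref{t:main2} at our disposal, we can run Moser's iteration as in \cite{BG} and \cite[Section 8.6]{GT}. We recall the argument, and then apply the result to Jacobi fields.

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Let $x_0=0$ and $r=1$, and take $K$ much larger than $K_0$. With $p=2$ and $q=\frac{2n}{n-1}$, Theorem~\ref{t:main2} gives
\begin{equation}\label{e:sobolev}
\|f\|_{L^q(\mu)}\le C\big(\|\nabla f\|_{L^2(\mu)}+\|f\|_{L^2(\mu)}\big)
\end{equation}
for every $f\in W^{1,2}$ supported in $B_2$. We may assume that $u$ is bounded away from zero. Testing \eqref{e:super} with $\zeta^2u^{-1-t}$, where $t\ge0$, we find
\begin{equation}\label{e:cacc}
\int\zeta^2u^{-2-t}|\nabla u|^2\,d\mu\le\frac{4\Lambda}{(1+t)^2}\int u^{-t}|\nabla\zeta|^2\,d\mu.
\end{equation}
For $t=0$, this and \eqref{e:poincare} bound the mean oscillation of $\log u$ on balls. By \eqref{e:ahlfors}, the John--Nirenberg lemma for doubling measures applies (see \cite[Chapter 3]{BB}). It gives $s>0$ such that
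$$\int_{B_2}u^s\,d\mu\int_{B_2}u^{-s}\,d\mu\le C.$$
For $t>0$, \eqref{e:sobolev} and \eqref{e:cacc} give $\|\zeta u^{-t/2}\|_{L^q}\le C\|(|\zeta|+|\nabla\zeta|)u^{-t/2}\|_{L^2}$. Iterating with $t=s(q/2)^i$, we get $\sup_{B_1}u^{-s}\le C\int_{B_2}u^{-s}\,d\mu$. Thus $\int_{B_2}u^s\,d\mu\le C\inf_{B_1}u^s$, which proves \eqref{e:weak}. If $u$ is a solution, the iteration with positive powers gives $\sup_{B_1}u^s\le C\int_{B_2}u^s\,d\mu$, and the Harnack inequality follows. For the last assertion, apply it to $u-\inf_Mu$ and let $r\to\infty$.
\end{proof}

\begin{remark}[The singular set is removable]\label{r:removable}
Let $u$ be locally Lipschitz on $M\setminus\Sigma$, and suppose that \eqref{e:super} holds for all $\zeta\ge0$ vanishing near $\Sigma$. Since $\mathcal H^{n-2}(\Sigma)=0$, by \eqref{e:ahlfors} there are, locally, cutoffs $\chi_j$ vanishing near $\Sigma$, with $\chi_j\to1$ almost everywhere and $\int|\nabla\chi_j|^2d\mu\to0$.

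If $|u|\le m$, testing with $\zeta^2\chi_j^2(m-u)$ shows that $u\in W^{1,2}_{\rm loc}(M)$. Testing with $\chi_j\zeta$ then shows that $u$ is a Neumann supersolution. If we only know that $u\ge0$, this applies to $\min\{u,m\}$ for every $m$, so \eqref{e:weak} still holds. In particular, for a global minimizer, $M\setminus\Sigma$ is connected.
\end{remark}

Let $A$ be the second fundamental form $A(\xi,\bar\xi)=D_\xi\nu\cdot\bar\xi$, and let $\eta$ be the outer conormal of $M$ along $\Gamma\setminus\Sigma$. A \emph{Jacobi field} is a smooth function $\phi$ on $M\setminus\Sigma$ such that
\begin{equation}\label{e:jacobi}
\Delta\phi+|A|^2\phi=0\ \text{ on }M\setminus\Sigma,\qquad\partial_\eta\phi=\cot\theta\,A(\eta,\eta)\,\phi\ \text{ on }\Gamma\setminus\Sigma.
\end{equation}
On $\Gamma\setminus\Sigma$ we have $e=\cos\theta\,\nu-\sin\theta\,\eta$. Differentiating Young's law along $\Gamma$ gives $D_\eta\nu=A(\eta,\eta)\eta$. It follows that $x\cdot\nu$ is a Jacobi field, and so is $\tau\cdot\nu$ for every horizontal vector $\tau$.

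\begin{proposition}[Weak Harnack inequality for Jacobi fields]\label{p:jacobi}
Inequality \eqref{e:weak} holds for every Jacobi field $\phi\ge0$, with constants $K$, $C$ and $s$ depending only on $n$.
\end{proposition}
\begin{proof}
Let $\theta\le\pi/2$ and $F:=1-\cos\theta\,\nu\cdot e>0$. By the identities above, $F$ satisfies the boundary condition in \eqref{e:jacobi}. Moreover, $\Delta F+|A|^2F=|A|^2$. Hence $\psi:=\phi/F$ satisfies
\begin{equation}\label{e:psi}
\dv(F^2\nabla\psi)=-|A|^2\phi\le0,\qquad\partial_\eta\psi=0.
\end{equation}
Let $K$ be as in Theorem~\ref{t:main}. If $B_{Kr}(x_0)$ does not meet $\Gamma$, we apply Remark~\ref{r:removable} to the superharmonic function $\phi$. If it meets $\Gamma$, it is enough to bound $\sup F/\inf F$ on $M\cap B_{Kr}(x_0)$ by a dimensional constant, since Remark~\ref{r:removable} then applies to $\psi$. For $\theta\ge\theta_0$ we have $1-\cos\theta_0\le F\le2$. For $\theta\le\theta_0$, if $E$ is minimizing in a dimensionally larger ball, Lemma~\ref{l:small} gives
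$$1-\cos\theta\le F=1-\frac{\cos\theta}{\sqrt{1+\theta^2|\nabla v|^2}}\le C\theta^2.\qedhere$$
\end{proof}

\section{Applications}\label{s:applications}

In this section the constants may depend on the angle. We will use several times the following consequence of (P3) and Proposition~\ref{p:connected}, which holds even if the two angles are different:
\begin{equation}\label{e:touch}
\text{if $E_1\subset E_2$ are global minimizers and $M_1^+\cap M_2^+\neq\emptyset$, then $E_1=E_2$.}
\end{equation}

\subsection{The strict maximum principle}

\begin{theorem}\label{t:max}
Let $E_1\subset E_2$ be $\theta$-minimizers in $D$. Then $E_1=E_2$ in a neighborhood of every point of $M_1\cap M_2$.
\end{theorem}

We begin with global minimizers.

\begin{lemma}[Nested global minimizers]\label{l:nested}
Let $E_1\subset E_2$ be global minimizers with angles $\theta_1\ge\theta_2$, and with $M_1,M_2\ne\emptyset$. Then $\theta_1=\theta_2$ and $\inf_{M_1^+\times M_2^+}Q=0$.
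\end{lemma}
\begin{proof}
Call the infimum $k$. Normalizing a minimizing sequence as in Proposition~\ref{p:connected} and using (C2), we may assume that $k$ is attained.

Suppose that $k>0$, and apply Lemma~\ref{l:rigidity}. Every point of $P_i\cap H$ is touched by a ball in $V$, so it is a regular point of $M_i$. By connectedness, $M_i^+=P_i\cap H$. Horizontal hyperplanes are excluded by Lemma~\ref{l:basic}(iii). Thus $E_1\subsetneq E_2$ are wedges with a common edge. By Young's law their openings are $\theta_1$ and $\theta_2$. This gives $\theta_1<\theta_2$, a contradiction.

So $k=0$, and the normalized limits coincide by \eqref{e:touch}. If $\Gamma\subset\Sigma$, then $h$ is a nonnegative Neumann solution by Remark~\ref{r:removable}. It is then constant, which contradicts Lemma~\ref{l:basic}(iii). Hence there is a regular contact point, and Young's law gives $\theta_1=\theta_2$.
\end{proof}

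\begin{proof}[\bf Proof of Theorem~\ref{t:max}]
We follow the blow-up scheme of \cite{Si}. By (P3), we may assume that the common point is $0\in\partial H$. Again by (P3), the set $M_1^+\cap M_2^+$ is open and closed in each $M_i^+$. If it accumulates at $0$, then \eqref{e:poincare}, applied to its indicator function, shows that $M_1=M_2$ near $0$, and the theorem follows. Suppose then that $\varrho:=\dist(\cdot,M_2)$ is positive on $M_1^+$ near $0$.

For $\sigma\in(0,1)$, call a point $y\in M_1^+$ \emph{good} if $M_1$ is smooth in $B_{\sigma h(y)}(y)$ and satisfies $|A|\le1/(\sigma h(y))$ there. Limits in $H$ of good points are good, also along converging minimizers. By compactness, using (C2) and (C3), we can fix $\sigma$ such that
\begin{equation}\label{e:good}
B_R(x)\text{ contains a good point $y$ with }h(y)\ge\sigma R
\end{equation}
whenever $x\in M_1$, $R\ge h(x)$ and $B_{2R}(x)\subset D$. For a small $r>0$, let $\mathcal G$ be the set of good points $y$ with
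$$h(y)\le r\qquad\text{and}\qquad|y|\le r+2h(y)/\sigma.$$

We first claim that $\inf_{\mathcal G}\varrho/h=0$. Apply Lemma~\ref{l:nested} to a blow-up of $E_1$ and $E_2$ at $0$. By a diagonal argument, there are points $z_j\in M_1^+$ with $z_j\to0$ and $\varrho(z_j)/h(z_j)\to0$. If we move $z_j$ to $e$, the two rescaled minimizers have the same limit, by \eqref{e:touch}. Therefore $\varrho/h\to0$ also along the good points given by \eqref{e:good} with $x=z_j$ and $R=h(z_j)$. These belong to $\mathcal G$ for large $j$, and the claim follows.

Let $x_j$ minimize $\varrho/h$ on the compact set $\mathcal G\cap\{h\ge1/j\}$, and let $\eps_j$ be the minimum. Then $\eps_j\to0$ and $h(x_j)\to0$. Fix $R\ge2/\sigma$, and let $y_j$ be the good point that \eqref{e:good} provides in $B_{Rh(x_j)}(x_j)$. We have $h(y_j)\ge h(x_j)$ and
$$|y_j|\le r+2Rh(x_j)\le r+2h(y_j)/\sigma.$$
So, for large $j$, the point $y_j$ competes with $x_j$, and
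\begin{equation}\label{e:growth}
\varrho(y_j)\ge\eps_jh(y_j)\ge\sigma R\,\varrho(x_j).
\end{equation}

Now move $x_j$ to $e$. By \eqref{e:touch}, along a subsequence both minimizers converge to the same global minimizer $E$, and $e\in M\setminus\Sigma$. Near any point of $M\setminus\Sigma$, choose a unit vector $\tau$ with $\tau\cdot\nu>0$, horizontal if the point is on the wall. By (C3), the two rescaled hypersurfaces are graphs in the direction $\tau$ of smoothly converging functions $g_{1,j}\le g_{2,j}$, defined on a ball or on a half-ball.

Subtracting the two minimal surface equations and the two Young's laws, we see that $g_{2,j}-g_{1,j}$ solves a uniformly elliptic equation in divergence form, with zero conormal derivative on the wall. This difference is comparable to the rescaled distance $\varrho_j$. At interior points, $\varrho_j=(\tau\cdot\nu+o(1))(g_{2,j}-g_{1,j})$.

Since $M\setminus\Sigma$ is connected and $\varrho_j(e)=\eps_j$, the classical Harnack and Schauder estimates show that a subsequence of $(g_{2,j}-g_{1,j})/\eps_j$ converges in every such chart. The limit $\omega$ is positive and satisfies
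$$\dv\big((\tau\cdot\nu)^2\nabla\omega\big)=0,\qquad\partial_\eta\omega=0.$$
The functions $(\tau\cdot\nu)\,\omega$ agree on overlapping charts, and they define a positive Jacobi field $\phi$ with $\phi(e)=1$.

By \eqref{e:growth}, for every $R\ge2/\sigma$ there is a good point $y\in\overline{B_R(e)}$ of $M$ with $h(y)\ge\sigma R$ and $\phi(y)\ge\sigma R$. By the classical Harnack inequality, $\phi\ge cR$ on a subset of $B_{2R}(e)$ of measure at least $cR^n$. Proposition~\ref{p:jacobi} gives $1=\phi(e)\ge cR$, which is false for large $R$.
\end{proof}

\subsection{Foliations of minimizing cones}
The next theorem treats one side of the cone; the other side follows by Remark~\ref{r:sym}. We make no assumption on the singular set, and we do not claim that the foliation is unique.

\begin{theorem}\label{t:foliation}
Let $\mathbf C$ be a cone with vertex $0$ which is a global $\theta$-minimizer, and let $M_{\mathbf C}\ne\emptyset$. Then there is a global $\theta$-minimizer $E\subset\mathbf C$ such that $M_E$ has no singular points, $x\cdot\nu<0$ on $M_E$, and $\overline{\mathbf C}\setminus M_{\mathbf C}$ is the disjoint union of the dilations $\lambda M_E$, $\lambda>0$.
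\end{theorem}
\begin{proof}
\emph{Construction.} As in \cite{HS,ESV}, we perturb the problem and rescale. Our perturbation is a change of the angle. For $\theta'\in(\theta,\pi)$ and $R>0$, we minimize $\F_{\theta'}(G;B_{2R})$ among the sets $G\subset H$ which agree with $\mathbf C$ outside $B_R$. Minimizers exist by the direct method (see \cite[Chapter 19]{Ma}). Since
\begin{equation}\label{e:submod}
\F_{\theta'}(G\cap G')+\F_{\theta'}(G\cup G')\le\F_{\theta'}(G)+\F_{\theta'}(G'),
\end{equation}
a minimizer of least volume is contained in all the others. We call it $G_R$. By scaling, $G_R=RG_1$.

Because $\cos\theta'<\cos\theta$, enlarging $\mathbf C$ cannot decrease $\F_{\theta'}$. So \eqref{e:submod} shows that $G_R\cap\mathbf C$ is a minimizer, and hence $G_R\subset\mathbf C$. For $R>1$, the set $G_1\cup G_R$ is then a competitor for $G_1$. By \eqref{e:submod} again,
$$RG_1\subset G_1\qquad\text{for every }R>1.$$
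If $0\in M_{G_1}$, a blow-up of $G_1$ and the cone $\mathbf C$ would contradict Lemma~\ref{l:nested}. Thus $t:=\dist(0,M_{G_1})>0$.

Let $\theta'\downarrow\theta$. Every limit of $G_1$ is contained in $\mathbf C$, agrees with $\mathbf C$ outside $B_1$, and has no more energy than $\mathbf C$. It is therefore a global $\theta$-minimizer, and it equals $\mathbf C$ by \eqref{e:touch}. By (C2), $t\to0$. A subsequence of $G_1/t$ converges to a global $\theta$-minimizer $E$ with
$$E\subset\mathbf C,\qquad\dist(0,M_E)=1,\qquad\lambda E\subset E\quad\text{for }\lambda\ge1.$$

\emph{Smoothness.} The Jacobi field $\phi:=-x\cdot\nu$ is nonnegative and locally bounded. It does not vanish identically, since $E$ is not a cone. By Proposition~\ref{p:jacobi}, it is locally bounded away from zero.

Fix $z\in M_E$, let $\psi=\phi/F$, and put $m(r):=\inf_{B_r(z)}\psi$. Then $m(r)$ increases to some $m\in(0,\infty)$ as $r\downarrow0$. By \eqref{e:psi} and \eqref{e:weak},
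$$r^{-n}\int_{B_r(z)}\big(\psi-m(Kr)\big)^s\,d\mu\le C\big(m(r)-m(Kr)\big)^s\to0.$$
Consequently, on the regular part of any blow-up of $E$ at $z$, the functions $\phi(z+r\,\cdot)$ converge to $mF$. The limit solves the Jacobi equation, so $m|A|^2=0$. The regular part of the blow-up is thus flat. It is also connected, by Remark~\ref{r:removable} or, if $z\in H$, by \cite{BG}. Hence the blow-up is bounded by a half-hyperplane or by a hyperplane, and $z$ is regular by (C3) or (P1).

\emph{The foliation.} By Theorem~\ref{t:max} and \eqref{e:touch}, the sets $\lambda M_E$ are pairwise disjoint and do not meet $M_{\mathbf C}$. As $\lambda\downarrow0$, the sets $\lambda E$ increase to a minimizing cone $\mathbf C'\subset\mathbf C$ with $0\in M_{\mathbf C'}$. Theorem~\ref{t:max} gives $\mathbf C'=\mathbf C$. So the ray through a point of $\overline{\mathbf C}\setminus M_{\mathbf C}$ eventually enters $\overline E$. It starts outside $\overline E$, because $E\cap B_1=\emptyset$. Therefore it meets $M_E$.
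\end{proof}

\end{document}
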